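\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lm}{\mathsf{l}}
\newcommand{\rmu}{\mathsf{r}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Brun}{\operatorname{Brun}}

\begin{document}
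\title{On derived Picard groups of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of rank at least two. To each
Brunnian braid and each simple finite-dimensional $\g$-module we attach a
two-sided tilting complex over $U(\g)$. It acts by wall-crossing at the
central character of that module and trivially at all other central
characters. We deduce that the derived Picard group of $U(\g)$ contains an
infinite direct sum of non-abelian free groups, and that it is not generated
by shifts, invertible bimodules and finitely many further elements. The same
method gives invertible complexes of $K$-theory Soergel bimodules which do not
come from braids.
\end{abstract}

\section*{Introduction}

The derived Picard group $\DPic(A)$ of an algebra $A$ consists of the
isomorphism classes of invertible complexes of $A$-bimodules. It always
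contains the {\em standard} subgroup $\mZ\times\Pic(A)$, generated by the shift
and by invertible bimodules. Nothing else occurs for several large classes of
algebras, for example for
\begin{itemize}
\item local algebras, and commutative algebras with connected spectrum
(\cite{Ye,RZ});
\item Azumaya algebras over a connected affine base (\cite{Ne});
\item simple algebras such as the Weyl algebras (\cite{YZ}).
\end{itemize}
This paper addresses the question of how far $\DPic(U(\g))$ is from its standard
subgroup, for $\g$ a simple Lie algebra.

For $\mathfrak{sl}_2$ the simple finite-dimensional modules are spherical, so
the twists of \cite{ST} are available. In rank $n\geq 2$ their Ext-algebras are
exterior algebras on $n$ generators, and we know of no earlier construction of
a non-standard element. The braid group does act on the derived category of
modules with one fixed regular integral generalized central character, by
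complexes of wall-crossing functors (compare \cite{Ir,Ri,Ro}). However, these
functors are defined only in a formal neighbourhood of that character, and the
generators act on this neighbourhood by reflections.

We show that suitable iterated commutators of the generators are trivial on the
punctured neighbourhood, and can therefore be extended by the identity. This
allows us
\begin{itemize}
\item to embed into $\DPic(U(\g))$ a direct sum of groups of Brunnian braids,
one for each dominant weight (Theorem~\ref{t1});
\item to prove that $\DPic(U(\g))$ is not linear, and is not finitely generated
even relative to its standard subgroup (Theorem~\ref{t2});
\item to show that an invertible object of a $K$-theoretic Hecke category need
not be a shifted Rouquier complex (Theorem~\ref{t3}).
\end{itemize}
We do not determine the whole group $\DPic(U(\g))$. Nor do we decide whether
every invertible complex of ordinary graded Soergel bimodules is a shifted
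Rouquier complex.

Two of the underlying ideas are known. Iterated commutators are the classical
source of Brunnian braids, see e.g.\ \cite{BMVW}. Our gluing arguments are
non-commutative versions of the Mayer--Vietoris technique of \cite{BF} and of
formal gluing as in \cite{BL}. Section~\ref{s1} contains the statements and
Section~\ref{s2} the commutator construction. Each remaining section proves one
theorem.

\section{The results}\label{s1}

\subsection{Notation}

Let $\g$ be a complex simple Lie algebra of rank $n\geq 2$, with Cartan
subalgebra $\h$, Weyl group $W$ and set $\Lambda^+$ of dominant integral
weights. For a simple reflection $s$ let $\alpha_s$ be the simple root and
$\omega_s$ the fundamental weight. Put $U=U(\g)$ and let $Z$ be its centre. The
algebra $U$ is a noetherian domain of finite global dimension. It is free over
$Z$, which is a polynomial ring in $n$ variables. For $\lambda\in\Lambda^+$ we
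use the following notation:
\begin{itemize}
\item $\Delta(\lambda)$ is the Verma module and $L(\lambda)$ is its simple
quotient;
\item $\m_\lambda\subset Z$ is the annihilator of $L(\lambda)$;
\item $\cC_\lambda$ is the category of all $U$-modules on which $\m_\lambda$
acts locally nilpotently.
\end{itemize}
The points $\m_\lambda$ are pairwise distinct and Zariski dense in
$\operatorname{Spec}Z$. We write $D(U)$ and $D(U^e)$ for the derived categories
of left modules and of bimodules, and $\ast$ for the derived tensor product over
$U$. Thus $\DPic(U)$ is the group of isomorphism classes of invertible objects
of $(D(U^e),\ast)$. For a central element $f$ we denote by $\lm_f$ and $\rmu_f$
its left and right action on a complex of bimodules.

\subsection{Rouquier complexes and wall-crossing}

Let $R=\mC[\h]$ and let $\hat R$ be its completion at $0$. Let $T$ be a maximal
torus of the simply connected group $G$ with Lie algebra $\g$. The letter $S$
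stands for either $\hat R$ or $\mC[T]$. Let $\cS(S)$ be the category of direct
summands of finite direct sums of tensor products of the bimodules
$B_s=S\otimes_{S^s}S$, and let $\cK(S)$ be its bounded homotopy category. The
objects of $\cS(\hat R)$ are the completed Soergel bimodules. Those of
$\cS(\mC[T])$ are the $K$-theory Soergel bimodules of \cite{Eb}, with complex
coefficients.

The complex $F_s=(B_s\to S)$, with $B_s$ in degree $0$ and multiplication as
differential, is invertible in $\cK(S)$, see Section~\ref{s2}. A {\em Rouquier
complex} is a tensor product of complexes $F_s^{\pm1}$. Let $\mathbf{B}$ be the
braid group of $W$, with generators $\sigma_s$. A word $\beta$ in the
$\sigma_s^{\pm1}$ gives a Rouquier complex $F_\beta$. We rely on the following
known results.
\begin{itemize}
\item[(A)] For graded Soergel bimodules over $R$, and hence also in
$\cK(\hat R)$, the isomorphism class of $F_\beta$ depends only on the braid
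$\beta\in\mathbf{B}$ (\cite{Ro}). The graded complex $F_\beta$ is homotopy
equivalent to $R$ only if $\beta=1$ (\cite{Je}, extending \cite{KS,BT}).
\item[(B)] There is a $\mC$-linear monoidal equivalence $\Phi_\lambda$ from
$\cS(\hat R)$ to the category of projective endofunctors of $\cC_\lambda$. It
sends $B_s$ to translation through the $s$-wall, and it identifies $\hat R$ with
$\End(\mathrm{Id})$, the completion of $Z$ at $\m_\lambda$. This is Soergel's
description \cite{So} of projective Harish-Chandra bimodules, in the language of
\cite{BG}.
\item[(C)] Projective functors are exact and commute with direct sums.
Evaluation at $\Delta(\lambda)$ is a bijection from the isomorphism classes of
indecomposable projective endofunctors of $\cC_\lambda$ to those of
indecomposable projective objects in the block $\mathcal{O}_\lambda$ of category
$\mathcal{O}$ (\cite{BG}).
\end{itemize}
Taking total complexes, we let $\Phi_\lambda(A)$, for $A\in\cK(\hat R)$, act on
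$D^b(\cC_\lambda)$.

\subsection{Brunnian braids and the derived Picard group}

If $\gamma\in\mathbf{B}$ has image $w\in W$, we call
$\gamma\sigma_s^2\gamma^{-1}$ a {\em meridian} of the roots $\pm w(\alpha_s)$.
Let $N_\alpha$ be the subgroup generated by the meridians of $\alpha$. Define
$\Brun$ as the subgroup of $\mathbf{B}$ generated by all commutators
\[
[\dots[[x_1,x_2],x_3],\dots,x_n],\qquad x_i\in N_{\alpha_i},
\]
where $\alpha_1,\dots,\alpha_n$ are linearly independent roots. This is a normal
subgroup. In type $A$ it is the usual group of braids which become trivial when
any one strand is removed, by the description of that group in \cite{BMVW}.

\begin{theorem}\label{t1}
There is an injective group homomorphism
\[
X:\bigoplus_{\lambda\in\Lambda^+}\Brun\longrightarrow\DPic(U)
\]
whose image meets the standard subgroup trivially. For
$\boldsymbol\beta=(\beta_\lambda)$ and $M\in D^b(\cC_\lambda)$ we have
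$X(\boldsymbol\beta)\ast M\cong\Phi_\lambda(F_{\beta_\lambda})(M)$.
\end{theorem}

\begin{theorem}\label{t2}
\begin{enumerate}
\item The group $\DPic(U)$ contains a direct sum of infinitely many non-abelian
free groups. In particular, it is not linear over any field.
\item The group $\DPic(U)$ is not generated by its standard subgroup together
with a finite set. In particular, it is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{Ye}, the group $\DPic(U)$ acts simply transitively on the isomorphism
classes of dualizing complexes over $U$, and $U$ itself is such a complex. The
$X(\boldsymbol\beta)$ are therefore dualizing complexes, no two of which differ
by a shift and an invertible bimodule.
\end{remark}

\subsection{$K$-theory Soergel bimodules}

\begin{theorem}\label{t3}
Assume that $G$ has non-trivial centre, that is, $\g$ is not of type $G_2$,
$F_4$ or $E_8$. Then $\cK(\mC[T])$ contains an invertible object no non-zero
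power of which is isomorphic to a shifted Rouquier complex.
\end{theorem}

\section{Preliminaries on commutators of Rouquier complexes}\label{s2}

For $S=\hat R$ put $\delta=\alpha_s/2$ and $a_\alpha=\alpha$. For $S=\mC[T]$ put
$\delta=e^{\omega_s}$ and $a_\alpha=1-e^{-\alpha}$. In both cases
$S=S^s\oplus S^s\delta$, the element $\delta-s\delta$ is a unit multiple of
$a_{\alpha_s}$, and $a_{-\alpha}$ is a unit multiple of $a_\alpha$. Let
$\mu:B_s\to S$ be multiplication, and let $\iota:S\to B_s$ be the bimodule map
with $\iota(1)=\delta\otimes1-1\otimes s\delta$. Then
\begin{equation}\label{e1}
\iota\mu=\lm_\delta-\rmu_{s\delta},\qquad \mu\iota=\delta-s\delta .
\end{equation}
The inverse of $F_s$ is $F_s^{-1}=(S\overset{\iota}{\to}B_s)$, with $B_s$ in
degree $0$. Indeed, $B_s\otimes B_s\cong B_s\oplus B_s$ according to the basis
$1,\delta$ of the middle factor. In either product of the two complexes these
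summands cancel against the terms in degrees $\pm1$, which leaves $S$.

By \eqref{e1} we have $\lm_{sf}=\rmu_f$ on $F_s^{\pm1}$ in $\cK(S)$. Hence, if a
word $\gamma$ has image $w\in W$, then
\begin{equation}\label{e2}
\lm_{wf}=\rmu_f\quad\text{on }F_\gamma,\quad\text{for all }f\in S.
\end{equation}

Let $\cK_1\subset\cK(S)$ consist of the objects on which $\lm_f-\rmu_f$ is
nilpotent for every $f\in S$. For a set $A$ of roots, let $\cT_A\subset\cK_1$
consist of the objects on which $\rmu_{a_\alpha}$ is nilpotent for every
$\alpha\in A$. Nilpotency of these natural endomorphisms passes to cones and
summands. So $\cK_1$ is a thick monoidal subcategory, $\cT_A$ is a thick
two-sided tensor ideal in it, and $\cT_A\cap\cT_{A'}=\cT_{A\cup A'}$. Let
$\Gamma_A$ be the group of isomorphism classes of invertible objects of $\cK_1$
which become isomorphic to $S$ in $\cK_1/\cT_A$.

\begin{lemma}\label{l1}
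If $\gamma$ has image $w\in W$, then
$F_{\gamma\sigma_s^2\gamma^{-1}}\in\Gamma_{\{w(\alpha_s)\}}$.
\end{lemma}

\begin{proof}
This object and its inverse lie in $\cK_1$ by \eqref{e2}. The endomorphism
$d=\lm_\delta-\rmu_\delta$ of $B_s$ satisfies $d\iota=0$ and $\mu d=0$. It
therefore defines a morphism $F_s^{-1}\to F_s$, whose cone is
\[
C=(S\overset{\iota}{\longrightarrow}B_s\overset{d}{\longrightarrow}B_s
\overset{\mu}{\longrightarrow}S).
\]
By \eqref{e1}, the backward maps $\mu$, $-\mathrm{id}$, $\iota$ form a
null-homotopy of $\rmu_{\delta-s\delta}$ on $C$. Tensoring gives a morphism
$S\to F_{\gamma\sigma_s^2\gamma^{-1}}$ with cone
$F_{\gamma\sigma_s}\otimes C\otimes F_\gamma^{-1}$. By \eqref{e2}, right
multiplication by $a_{w(\alpha_s)}$ vanishes on this cone.
\end{proof}

\begin{proposition}\label{p1}
For any two sets $A$, $A'$ of roots we have
$[\Gamma_A,\Gamma_{A'}]\subset\Gamma_{A\cup A'}$.
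\end{proposition}

\begin{proof}
Put $\cQ=\cK_1/\cT_{A\cup A'}$, and let $\cI$ and $\cJ$ be the images of $\cT_A$
and $\cT_{A'}$ in $\cQ$. For $Y\in\Gamma_A$ and $Y'\in\Gamma_{A'}$ we must show
that $M=Y\otimes Y'$ and $N=Y'\otimes Y$ are isomorphic in $\cQ$.

{\it The ideals $\cI$ and $\cJ$ are orthogonal.}
Consider a morphism $C\to C'$ in $\cK_1$ with $C\in\cT_A$ and $C'\in\cT_{A'}$,
and let $\alpha\in A'$. For large $k$ the morphism factors through the cone of
$\rmu_{a_\alpha}^k:C\to C$, which lies in $\cT_{A\cup\{\alpha\}}$. Repeating
this, we see that it factors through $\cT_{A\cup A'}$. A morphism from $C$ to
$C'$ in $\cQ$ is a fraction $C\to C''\leftarrow C'$ with $C''\in\cT_{A'}$, so it
is zero. By symmetry, $\Hom(\cI,\cJ)=\Hom(\cJ,\cI)=0$. The direct sums of an
object of $\cI$ and an object of $\cJ$ therefore form a triangulated tensor
ideal $\cI\oplus\cJ$.

{\it Two local isomorphisms.}
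Choose isomorphisms $u:Y\to S$ in $\cQ/\cI$ and $v:Y'\to S$ in $\cQ/\cJ$. They
give isomorphisms from $M$ to $N$, namely
\[
f=(Y'\otimes u)^{-1}(u\otimes Y')\ \text{ in }\cQ/\cI,\qquad
g=(v\otimes Y)^{-1}(Y\otimes v)\ \text{ in }\cQ/\cJ .
\]
In $\cQ/(\cI\oplus\cJ)$ both are equal to $(v\otimes u)^{-1}(u\otimes v)$.

{\it Gluing.}
Write $f=i^{-1}f'$ and $g=j^{-1}g'$, where $i:N\to N'$ has cone in $\cI$ and
$j:N\to N''$ has cone in $\cJ$. Form the homotopy pushout
\[
N\xrightarrow{(i,j)}N'\oplus N''\xrightarrow{(j',-i')}N'''\longrightarrow N[1].
\]
Then $j'$ has cone in $\cJ$ and $i'$ has cone in $\cI$. The morphism
$j'f'-i'g'$ vanishes in $\cQ/(\cI\oplus\cJ)$. It thus equals $p_1q_1+p_2q_2$,
with $q_k:M\to C_k$, $p_k:C_k\to N'''$, $C_1\in\cI$ and $C_2\in\cJ$. By
orthogonality we can write $p_1=j'p_1'$ and $p_2=i'p_2'$. This gives
\[
j'(f'-p_1'q_1)=i'(g'+p_2'q_2).
\]
Hence there is $h:M\to N$ with $ih=f'-p_1'q_1$ and $jh=g'+p_2'q_2$. We have $h=f$
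in $\cQ/\cI$ and $h=g$ in $\cQ/\cJ$. So the cone of $h$ lies in
$\cI\cap\cJ=0$.
\end{proof}

Call an object of $\cK(S)$ {\em finitely supported} if an ideal of finite
codimension in $S$ acts on it by zero from the right. If $A$ consists of $n$
linearly independent roots, then the $a_\alpha$, $\alpha\in A$, generate an
ideal of finite codimension. In that case all objects of $\cT_A$ are finitely
supported.

\begin{proposition}\label{p2}
Every $\beta\in\Brun$ is represented by a word for which there is a diagram
$S\leftarrow A\to F_\beta$ in $\cK(S)$ whose two cones are finitely supported.
\end{proposition}

\begin{proof}
The finitely supported objects of $\cK_1$ form a thick tensor ideal. By
Lemma~\ref{l1} and Proposition~\ref{p1}, the complexes attached to the defining
generators of $\Brun$ become isomorphic to $S$ in the quotient by this ideal.
So do their inverses and products. An isomorphism in the quotient is represented
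by a diagram of the required form.
\end{proof}

\begin{lemma}\label{l2}
The group $\Brun$ contains a non-abelian free group.
\end{lemma}

\begin{proof}
Order the simple reflections $s_1,\dots,s_n$ so that each $s_k$, $k>1$, is
adjacent in the Dynkin diagram to exactly one earlier one. Put
$\beta_1=\sigma_{s_1}^2$ and $\beta_k=[\beta_{k-1},\sigma_{s_k}^2]$, so that
$\beta_n\in\Brun$. Consider the Hecke algebra over $\mZ[z]$ with
$\sigma_s^2=1+z\sigma_s$. Its reduction modulo $z$ is $\mZ W$. By induction,
$\beta_k\equiv1+z^ky_k$ modulo $z^{k+1}$, where
\[
y_1=s_1,\qquad y_k=y_{k-1}s_k-s_ky_{k-1}\in\mZ W .
\]
The $2^{n-1}$ terms of $y_n$ are Coxeter elements belonging to different
orientations of the diagram. They are distinct, so $y_n\neq0$ and $\beta_n$ has
infinite order.

Elements of $\Brun$ have exponent sum zero, while the centre of $\mathbf{B}$ is
generated by a positive braid. So $\Brun$ embeds as an infinite normal subgroup
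in the quotient of $\mathbf{B}$ by its centre. This quotient is acylindrically
hyperbolic by \cite{CW}. An infinite normal subgroup of such a group is again
acylindrically hyperbolic, and hence contains a non-abelian free group
(\cite{Os}).
\end{proof}

\begin{lemma}\label{l3}
Let $\beta\in\mathbf{B}$. If $\Phi_\lambda(F_\beta)(\Delta(\lambda))$ is
isomorphic to $\Delta(\lambda)$ in $D(U)$, then $\beta=1$.
\end{lemma}

\begin{proof}
Replace the graded Rouquier complex of $\beta$ by a homotopy equivalent minimal
complex $F$. Thus no component of its differential between indecomposable
summands is an isomorphism.

Let $B$ be an indecomposable graded Soergel bimodule. Its completion is
indecomposable, and determines $B$ up to grading shift. A homogeneous
non-invertible endomorphism of $B$ is nilpotent in the finite-dimensional graded
algebra $\End(B)/\End(B)R_+$, where $R_+$ is the augmentation ideal. It acts
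nilpotently on $\Phi_\lambda(B)(\Delta(\lambda))$, because
$\m_\lambda\Delta(\lambda)=0$. Together with (B) and (C), this shows that
$\Phi_\lambda(F)(\Delta(\lambda))$ is a minimal bounded complex of projective
objects of $\mathcal{O}_\lambda$.

The cohomology of this complex is the projective object $\Delta(\lambda)$, in
degree $0$. So the complex is $\Delta(\lambda)$ itself, and $F$ is a grading
shift $R(j)$. Hence $\beta$ maps to $v^j$ in the Hecke algebra with relations
$(\sigma_s-v^{-1})(\sigma_s+v)=0$. The characters $\sigma_s\mapsto v^{-1}$ and
$\sigma_s\mapsto-v$ give $j=0$. Now (A) gives $\beta=1$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s3}

Let $\m\subset Z$ be a maximal ideal, and write $Z=\mC[z_1,\dots,z_n]$ with
$z_i\in\m$. Consider the complex of bimodules
\[
E_\m=\Big(U\to\bigoplus_iU[z_i^{-1}]\to\dots\to U[(z_1\cdots z_n)^{-1}]\Big),
\]
placed in degrees $0,\dots,n$, with its projection to $U$. Its terms are flat on
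both sides. As $U$ is free over $Z$, we have $E_\m\cong J_\m[-n]$, where
$J_\m=H^n_\m(Z)\otimes_ZU$. As a left module, $J_\m$ is a directed union of
submodules having finite filtrations with subquotients $U/\m U$.

For a finite set $\Sigma$ of maximal ideals put
$E_\Sigma=\bigoplus_{\m\in\Sigma}E_\m$, and complete the projection to a triangle
\begin{equation}\label{e3}
E_\Sigma\longrightarrow U\longrightarrow V_\Sigma\longrightarrow E_\Sigma[1].
\end{equation}
Call $C\in D(U^e)$ {\em $\Sigma$-torsion} if its cohomology is bounded and is
annihilated on the right by a power of $\bigcap_{\m\in\Sigma}\m$. Equivalently,
$C$ is bounded and $\rmu_z$ is nilpotent on $C$ for every $z$ in this ideal. For
such $C$ we have $C\ast V_\Sigma=0$. Indeed, it is enough to treat a bimodule $C$
with $C\m=0$ for one $\m\in\Sigma$. Then $C\ast E_\m\to C$ is an isomorphism and
$C\ast E_{\m'}=0$ for $\m'\neq\m$.

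Write $Y\sim_\Sigma U$ if $Y$ is joined to $U$ by a finite zigzag of morphisms
with $\Sigma$-torsion cones. If $Y$ is bounded and $C$ is $\Sigma$-torsion, then
$Y\ast C$ is $\Sigma$-torsion. So $Y\sim_\Sigma U$ and $Y'\sim_\Sigma U$ imply
$Y\ast Y'\sim_\Sigma U$.

\begin{lemma}\label{l4}
Assume that $Y\sim_\Sigma U$ and that, for every $\m\in\Sigma$, the complex
$Y\ast(U/\m U)$ has cohomology only in degree $0$. Then $Y\cong U$ in $D(U^e)$.
\end{lemma}

\begin{proof}
The bimodules $H^i(Y)$, $i\neq0$, are $\Sigma$-torsion. Suppose that the highest
non-zero cohomology $H$ of $Y$ lies in degree $b>0$. Then $H/H\m\neq0$ for some
$\m\in\Sigma$. This quotient is $H^b(Y\ast(U/\m U))$, contrary to the assumption.
So $H^i(Y)=0$ for $i>0$.

By the assumption and the structure of $J_\m$, the complex $Y\ast E_\Sigma$ has
cohomology only in degree $n$. The same holds for $E_\Sigma$. Moreover,
$Y\ast V_\Sigma\cong V_\Sigma$, since $Y\sim_\Sigma U$. As $n\geq2$, the triangle
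\eqref{e3} and its product with $Y$ give bimodule isomorphisms
\[
H^i(Y)\cong H^i(Y\ast V_\Sigma)\cong H^i(V_\Sigma)\cong H^i(U)
\qquad\text{for }i\leq0 .
\]
Thus $Y$ has cohomology $U$, concentrated in degree $0$.
\end{proof}

Fix $\lambda\in\Lambda^+$. Abbreviate $\m=\m_\lambda$, $J=J_\m$, $V=V_{\{\m\}}$
and $\Phi=\Phi_\lambda$. As a left module $J$ belongs to $\cC_\lambda$. For a
projective functor $\theta$, the right action on $J$ makes $\theta(J)$ a
bimodule. We obtain a triangulated functor
\[
Q:\cK(\hat R)\longrightarrow D(U^e),\qquad Q(A)=\Phi(A)(J)[-n],
\]
with $Q(\hat R)\cong E_\m$.

\begin{lemma}\label{l5}
\begin{enumerate}
\item For $M\in D^b(\cC_\lambda)$ we have $Q(A)\ast M\cong\Phi(A)(M)$ in $D(U)$.
\item If $C\in\cK(\hat R)$ is finitely supported, then $Q(C)$ is
$\{\m\}$-torsion and $\Hom(V,Q(C)[i])=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a bounded projective resolution $P$ of $M$ over $U$. Projective
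functors commute with direct sums. Hence
$\theta(J)\otimes_UP\cong\theta(J\otimes_UP)$, naturally in $\theta$, and
\[
Q(A)\ast M\cong\Phi(A)(J\otimes_UP)[-n].
\]
The complex $(J\otimes_UP)[-n]$ has terms in $\cC_\lambda$ and is isomorphic in
$D(U)$ to $E_\m\ast M\cong M$. By the Artin--Rees lemma for the centrally
generated ideal $\m U$, the category $\cC_\lambda$ is closed under injective
hulls. So $D^b(\cC_\lambda)\to D(U)$ is fully faithful, and the last isomorphism
holds in $D^b(\cC_\lambda)$. We may therefore apply $\Phi(A)$ to it.

(2) The left and right actions of $z\in Z$ on $J$ agree. By (B), the right action
of $z$ on $Q(C)$ is thus induced by right multiplication on $C$ by the image of
$z$ in $\hat R$. For $z\in\m$ it is nilpotent. Finally, $V$ is a finite iterated
extension of shifted bimodules on each of which some $\rmu_{z_i}$ is invertible.
Such objects have no non-zero morphisms to shifts of $Q(C)$.
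\end{proof}

\begin{proposition}\label{p3}
For $\beta\in\Brun$ there is $X_{\lambda,\beta}\in D(U^e)$ such that
$X_{\lambda,\beta}\sim_{\{\m\}}U$ and
\[
X_{\lambda,\beta}\ast M\cong
\begin{cases}
\Phi_\lambda(F_\beta)(M)&\text{if }M\in D^b(\cC_\lambda),\\
M&\text{if }M\in D^b(\cC_\nu),\ \nu\neq\lambda .
\end{cases}
\]
\end{proposition}

\begin{proof}
Take the diagram $\hat R\leftarrow A\to F_\beta$ from Proposition~\ref{p2}. By
Lemma~\ref{l5}(2) it induces bijections
\[
\Hom(V[-1],Q(\hat R))\longleftarrow\Hom(V[-1],Q(A))\longrightarrow
\Hom(V[-1],Q(F_\beta)).
\]
The first space contains the connecting morphism of \eqref{e3}, whose cone is
$U$. Transport it to the other two spaces, and call the resulting cones $Y$ and
$X_{\lambda,\beta}$. The octahedral axiom gives morphisms
$U\leftarrow Y\to X_{\lambda,\beta}$. Their cones are the images under $Q$ of the
cones of our diagram. Hence $X_{\lambda,\beta}\sim_{\{\m\}}U$.

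There is a triangle $Q(F_\beta)\to X_{\lambda,\beta}\to V\to Q(F_\beta)[1]$. If
$M\in D^b(\cC_\lambda)$, then $V\ast M=0$, and Lemma~\ref{l5}(1) gives the first
formula. If $M\in D^b(\cC_\nu)$ with $\nu\neq\lambda$, then any
$z\in\m\setminus\m_\nu$ acts invertibly on $M$. So $C\ast M=0$ for every
$\{\m\}$-torsion complex $C$, which gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Define $X(\boldsymbol\beta)$ as the product, in any order, of those
$X_{\lambda,\beta_\lambda}$ for which $\beta_\lambda\neq1$. By
Proposition~\ref{p3} it acts on each $D^b(\cC_\lambda)$ as stated, and
$X(\boldsymbol\beta)\sim_\Sigma U$ for a finite set $\Sigma$ of ideals
$\m_\lambda$.

Suppose that $\boldsymbol\beta^{(1)}\cdots\boldsymbol\beta^{(k)}=1$, and put
$Y=X(\boldsymbol\beta^{(1)})\ast\dots\ast X(\boldsymbol\beta^{(k)})$. By (A) and
(B) we have $Y\ast(U/\m_\lambda U)\cong U/\m_\lambda U$ for every $\lambda$. So
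$Y\cong U$ by Lemma~\ref{l4}. For $k=2$ this shows that each
$X(\boldsymbol\beta)$ is invertible. For $k=3$ it shows that $X$ is a
homomorphism.

Now suppose that $X(\boldsymbol\beta)$ is standard. Its zeroth cohomology is
non-zero, since $X(\boldsymbol\beta)\sim_\Sigma U$. It is therefore an invertible
bimodule, and in particular a projective right module. Lemma~\ref{l4} gives
$X(\boldsymbol\beta)\cong U$. Evaluating at $\Delta(\lambda)$ and applying
Lemma~\ref{l3}, we obtain $\beta_\lambda=1$ for all $\lambda$. Thus $X$ is
injective and its image meets the standard subgroup trivially.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s4}

The direct sum of free groups is provided by Theorem~\ref{t1} and
Lemma~\ref{l2}. It has an infinite strictly descending chain of centralizers.
This is impossible in a linear group, where centralizers are cut out by linear
equations. The first part follows.

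For the second part we show that every element of $\DPic(U)$ is concentrated in
one degree outside a hypersurface in $\operatorname{Spec}Z$, and that such a
hypersurface has only finitely many translates.

Let $Y\in\DPic(U)$. Tensoring with $Y$ on either side is an equivalence, so $Y$
is perfect on both sides. For the same reason, $z\mapsto\lm_z$ and
$z\mapsto\rmu_z$ are isomorphisms from $Z=\End_{D(U^e)}(U)$ to $\End(Y)$. There
is thus an automorphism $\varphi_Y$ of $Z$ with
\begin{equation}\label{e4}
\lm_{\varphi_Y(z)}=\rmu_z\quad\text{on }Y,
\end{equation}
and $Y\mapsto\varphi_Y$ is a group homomorphism.

\begin{lemma}\label{l6}
The automorphisms $\varphi_Y$ form a finite group.
\end{lemma}

\begin{proof}
The total cohomology of $Y\ast L(\lambda)$ is non-zero, finite-dimensional and
annihilated by $\varphi_Y(\m_\lambda)$. So $\varphi_Y(\m_\lambda)=\m_\nu$ for some
$\nu\in\Lambda^+$, and all composition factors are isomorphic to $L(\nu)$. By
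\cite{Qu}, the group $K_0(U)$ is infinite cyclic, generated by $[U]$. The class
of $Y$ as a complex of right modules is therefore $\pm[U]$, and
$Y\ast L(\lambda)$ has Euler characteristic $\pm\dim L(\lambda)$. Hence
$\dim L(\nu)$ divides $\dim L(\lambda)$. The same argument for $Y^{-1}$ shows
that the two dimensions are equal.

Identify $Z$ with $\mC[\h^*]^W$, so that $\m_\lambda$ corresponds to
$\lambda+\rho$, with $\rho$ the half-sum of positive roots. By Weyl's formula,
$\dim L(\lambda)=\pi(\lambda+\rho)$, where $\pi$ is a scalar multiple of the
product of the positive coroots. Zariski density now gives
$\varphi_Y(\pi^2)=\pi^2$. So $\varphi_Y$ extends, fixing $\pi$, to an
automorphism of
\[
Z\oplus Z\pi=\mC[\h^*]^{W^+},
\]
where $W^+\subset W$ is the kernel of the sign character.

The group $W^+$ contains no pseudo-reflections. Hence the set of points of $\h^*$
with trivial stabilizer in $W^+$ has complement of codimension at least two, and
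it is the universal cover of the smooth locus of $\h^*/W^+$. Our automorphism
lifts to this finite \'etale cover. By normality it extends to an automorphism
$\psi$ of $\mC[\h^*]$ with $\psi(\pi)=\pi$.

By unique factorization, $\psi$ permutes the coroots up to scalars. In particular
it is linear. If it preserves every coroot line, then it acts on $\h$ by a
scalar, because the root system is irreducible. This scalar is a root of unity of
order dividing $\deg\pi$. So there are only finitely many possibilities for
$\psi$.
\end{proof}

\begin{lemma}\label{l7}
After a shift of $Y$, there is a non-zero $f\in Z$ with $H^i(Y^{\pm1})f=0$ for
all $i\neq0$.
\end{lemma}

\begin{proof}
Let $K$ be the skew field of fractions of $U$, and let $H$ be a cohomology
bimodule of $Y^{\pm1}$. It is finitely generated on both sides. Its right torsion
submodule is a sub-bimodule, finitely generated on the left. By the Ore
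condition, the right annihilator of this sub-bimodule is a non-zero two-sided
ideal. Every such ideal of $U$ contains a non-zero element of $Z$
(\cite[Section~4.2]{Di}). The same argument applies on the other side. By
\eqref{e4}, the left and right torsion submodules of $H$ therefore coincide.

Consequently each non-zero element of $U$ acts injectively from the left on
$H\otimes_UK$. It acts bijectively, since this is a finite-dimensional right
$K$-space. So all cohomology modules of $Y^{-1}\ast K$ are left $K$-spaces, and
$Y^{-1}\ast K\cong K\ast Y^{-1}\ast K$ is isomorphic in $D(U)$ to a direct sum of
shifts of $K$.

It follows that $K\cong Y\ast Y^{-1}\ast K$ is a direct sum of the corresponding
shifts of $Y\ast K$. Thus $Y\ast K$ and $Y^{-1}\ast K$ are each concentrated in
one degree, and these degrees are opposite. After a shift both are zero. Then
$H^i(Y^{\pm1})$ is torsion for $i\neq0$, and the first paragraph provides $f$.
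\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(2)]
Suppose that $\DPic(U)$ is generated by the standard subgroup and
$Y_1,\dots,Y_m$. Shift the $Y_j$ as in Lemma~\ref{l7}, and choose one $f\neq0$
which works for all of them. By Lemma~\ref{l6} we may assume that $f$ is fixed by
every $\varphi_Y$. Let $\Gamma$ be the subgroup generated by $\Pic(U)$ and the
$Y_j$.

Let $\mathcal{D}\subset D(U)$ consist of the complexes which have no cohomology
in positive degrees and on which $f$ acts invertibly. For $M\in\mathcal{D}$ we
have $(\tau_{>0}Y_j^{\pm1})\ast M=0$, as $f$ is nilpotent on the first factor and
invertible on the second. Together with \eqref{e4}, this shows that $Y_j^{\pm1}$
preserves $\mathcal{D}$. Invertible bimodules also preserve $\mathcal{D}$, and
hence so does all of $\Gamma$.

Choose $\lambda$ with $f\notin\m_\lambda$ and $1\neq\beta\in\Brun$. Put
$Y=X_{\lambda,\beta}$. By assumption $Y[k]\in\Gamma$ for some $k$. Since
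$Y^{\pm1}\sim_{\{\m_\lambda\}}U$, both complexes $Y^{\pm1}\ast U[f^{-1}]$ have
non-zero cohomology in degree $0$. This forces $k=0$. So $Y$ and $Y^{-1}$
preserve $\mathcal{D}$.

The module $M=U/\m_\lambda U$ lies in $\mathcal{D}$, hence so does $Y\ast M$.
Suppose that the lowest non-zero cohomology of $Y\ast M$ lies in degree $i<0$.
Then there is a non-zero morphism $U[f^{-1}][-i]\to Y\ast M$, and thus a non-zero
morphism
\[
Y^{-1}\ast U[f^{-1}][-i]\longrightarrow M.
\]
This is impossible, because the source has cohomology only in degrees at most
$i$. So $Y\ast M$ is concentrated in degree $0$. Lemma~\ref{l4} gives $Y\cong U$,
which contradicts Theorem~\ref{t1}.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s5}

Let $S=\mC[T]$ and $\cK=\cK(S)$. The ring $S^W$ acts in the same way on the two
sides of every object. Let $\mathfrak{n}\subset S^W$ be the maximal ideal of
$1\in T$. Let $\cI\subset\cK$ consist of the objects annihilated by a power of
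$\mathfrak{n}$. Let $\cJ$ consist of those annihilated by an ideal of finite
codimension in $S^W$ which is not contained in $\mathfrak{n}$. These are thick
two-sided tensor ideals with $\cI\cap\cJ=0$. The bounded homotopy category of an
idempotent complete additive category is idempotent complete. So, by the Chinese
remainder theorem, every finitely supported object $C$ splits as
$C_\cI\oplus C_\cJ$ with $C_\cI\in\cI$ and $C_\cJ\in\cJ$.

{\it Construction.}
Choose $\beta\in\Brun$ of infinite order. Proposition~\ref{p2} gives triangles
\[
A\to S\to C\to A[1],\qquad C'\to A\to F_\beta\to C'[1],
\]
with $C$ and $C'$ finitely supported. Let $A'$ be the fibre of the composition
$S\to C\to C_\cI$. The octahedral axiom gives a morphism $A\to A'$ with cone
$C_\cJ$. Define $Y$ as the cone of $C'_\cI\to A\to A'$. Then
\[
Y\cong S\ \text{ in }\cK/\cI,\qquad Y\cong F_\beta\ \text{ in }\cK/\cJ .
\]

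{\it Invertibility.}
The extension $S^s\subset S$ is Frobenius, so $B_s$ is self-dual and $\cK$ is
rigid. The evaluation and coevaluation morphisms of $Y$ become isomorphisms in
both quotients, because $Y$ is invertible there. Their cones lie in
$\cI\cap\cJ=0$. So $Y$ is invertible.

{\it Comparison with Rouquier complexes.}
Translation by a central element $1\neq c\in G$ is an automorphism of $S$ which
commutes with $W$. It induces a monoidal autoequivalence $\tau$ of $\cK$. This
equivalence fixes every Rouquier complex up to isomorphism, and
$\tau(\cI)\subset\cJ$. Suppose that $Y^{\otimes k}$ is a shifted Rouquier
complex. Then in $\cK/\cJ$ we have
\[
F_{\beta^k}\cong Y^{\otimes k}\cong\tau(Y^{\otimes k})\cong S .
\]
Tensor with the completion of $S^W$ at $\mathfrak{n}$. The exponential map
identifies the resulting completion of $S$ with $\hat R$, compatibly with $W$. We
obtain a monoidal triangulated functor $\cK\to\cK(\hat R)$ which annihilates
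$\cJ$ and sends $F_s$ to $F_s$. Hence $F_{\beta^k}\cong\hat R$ in $\cK(\hat R)$.
By Lemma~\ref{l3} we have $\beta^k=1$, and so $k=0$. \qed

\end{document}
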